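# Incompressible asymmetric jets falling under gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady plane irrotational jets of an ideal fluid that issue from a nozzle and fall freely under gravity. No symmetry is assumed. The nozzle may have finite or infinite height, and its endpoints may lie at different levels. We prove that for every positive flux there is a jet whose two free boundaries start at the endpoints. The jet is unique unless both endpoints are stagnation points, and it detaches smoothly exactly above a critical flux. The exception to uniqueness does occur: at small flux a vertical pipe emits a continuum of non-symmetric jets. Every jet is asymptotic to a parabola.

## 1. Introduction and main results

### 1.1. Introduction

A sheet of liquid poured from a slot falls between two free surfaces. In the simplest model the flow is steady, plane, inviscid and irrotational, and the pressure on both surfaces is atmospheric. Given the nozzle and the flux, one asks whether a jet exists, whether it is unique, and where it goes.

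Without gravity these questions have been answered. For the classical theory see Leray [11] and Birkhoff and Zarantonello [3]. Alt, Caffarelli and Friedman [1] constructed asymmetric jets. Cheng, Du and Wang [5] proved uniqueness for a given free-boundary speed, and Cheng and Gu [7] recently proved that the speed is unique too.

With gravity, Carter [4] and Gurevich [9] treated plane jets with a single unknown boundary. Alt, Caffarelli and Friedman [2] proved existence and uniqueness under axial symmetry. Asymmetric falling jets have been studied by formal expansions [10] and numerically [8]. For a vertical pipe, Vanden-Broeck [15] found numerically that smooth detachment stops at a critical flux.

The starting point of this paper is the work of Cheng, Du and Xin [6]. They recall that [2, §14] contains a negative result for plane asymmetric jets: in general the two free boundaries cannot both be attached to the nozzle. They obtain existence for a nozzle of finite height by placing a horizontal plate at distance $H$ below it and assuming that the flux satisfies $Q>2\sqrt{gH^3}$. They leave open the well-posedness of the asymmetric jet without the plate, and suggest letting $H\to\infty$. Their flux condition excludes this limit for fixed $Q$.

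Here we solve the problem without the plate directly, for all $Q>0$.

### 1.2. Statement of the physical problem

Gravity $g>0$ acts in the negative $y$-direction. A *nozzle* $\mathcal N$ consists of two walls
$$N_j=\{(f_j(y),y): y_j\le y<H_j\},\qquad j=1,2,$$
with endpoints $A_j=(x_j,y_j)$. Put $y_*=\max\{y_1,y_2\}$. We assume the following.

* The function $f_j:[y_j,\infty)\to[-\infty,\infty]$ is continuous, is finite exactly on $[y_j,H_j)$, and is $C^2$ near $y_j$. Here $y_*<H_j\le\infty$.
* For $y\ge y_*$ we have $f_1(y)<f_2(y)$ whenever one of these values is finite.

This includes the nozzles of [6], vertical and inclined pipes, and funnels. The angles inside the nozzle between the walls and the horizontal at the endpoints are
$$\alpha_1=\tfrac\pi2-\arctan f_1'(y_1),\qquad \alpha_2=\tfrac\pi2+\arctan f_2'(y_2).$$
We call $A_j$ a *highest endpoint* if $y_j=y_*$.

The velocity is $(u,v)=(\psi_y,-\psi_x)$ with $\psi$ harmonic. The pressure is $p=p_{atm}+\lambda-gy-\frac12|\nabla\psi|^2$, where the constant $\lambda$ is unknown.

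**Definition 1.1.** A *falling jet* of flux $Q$ is a quadruple $(\psi,\Gamma_1,\Gamma_2,\lambda)$ with the following properties.

**Property 1.** $\Gamma_j=\{x=k_j(y),\ y<y_j\}$, where $k_j$ is $C^1$ for $y<y_j$, is continuous up to $y_j$, and satisfies the continuous fit condition $k_j(y_j)=x_j$.

**Property 2.** Let $K_j=k_j$ for $y\le y_j$ and $K_j=f_j$ for $y\geq y_j$. Then $K_1<K_2$ for $y\le y_*$. The fluid region is $\Omega=\{K_1(y)<x<K_2(y)\}$.

**Property 3.** $\psi\in C(\overline\Omega)\cap C^1(\Omega\cup\Gamma_1\cup\Gamma_2)$ is bounded and harmonic in $\Omega$. It equals $0$ on $N_1\cup\Gamma_1$ and $Q$ on $N_2\cup\Gamma_2$.

**Property 4.** $|\nabla\psi|^2=2\lambda-2gy$ on $\Gamma_1\cup\Gamma_2$.

Nothing is prescribed at infinity. Property 4 gives $\lambda\ge gy_*$. We call $A_j$ a *stagnation point* if $\lambda=gy_j$; only a highest endpoint can be one. The *smooth fit condition* at $A_j$ is $k_j'(y_j-0)=f_j'(y_j+0)$. We extend $\psi$ continuously to the plane by $0$ on $\{x\le K_1\}$ and by $Q$ on $\{x\ge K_2\}$.

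### 1.3. Main results

**Theorem 1.1.** *For every nozzle and every $Q>0$ there is a falling jet. Every falling jet has $C^\infty$ free boundaries and satisfies $v<0$ in $\Omega\cup\Gamma_1\cup\Gamma_2$.*

**Theorem 1.2.** *Fix a nozzle.*

1. *The constant $\lambda$ is determined by $Q$ and depends continuously on it. Any two jets of flux $Q$ are ordered: $\psi\le\tilde\psi$ or $\tilde\psi\le\psi$.*
2. *The jet is unique unless both endpoints are stagnation points. In particular it is unique for every $Q$ if $y_1\ne y_2$.*
3. *There is $Q_*\in[0,\infty)$ such that both smooth fit conditions hold if and only if $Q>Q_*$. For $Q\le Q_*$ every highest endpoint is a stagnation point.*
4. *If $\alpha_j>2\pi/3$ at some highest endpoint, then $Q_*=0$. If $\alpha_j<2\pi/3$ at every highest endpoint, then $Q_*>0$.*

**Theorem 1.3.** *Let $y_1=y_2$ and $\alpha_1,\alpha_2<2\pi/3$. For every sufficiently small $Q$ there is a continuum of falling jets of flux $Q$. If the nozzle is symmetric about a vertical line, a continuum of them are not symmetric.*

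**Theorem 1.4.** *For every falling jet there are constants $U$ and $x_0$ such that, as $y\to-\infty$,*
$$k_j(y)=x_0+U\sqrt{2|y|/g}+O(|y|^{-1/2}),\qquad k_2-k_1=\frac{Q}{\sqrt{2g|y|}}\big(1+O(|y|^{-1})\big),$$
*and, uniformly across the jet,*
$$u=U+O(|y|^{-1}),\qquad v=-\sqrt{2g|y|}+O(|y|^{-1/2}),\qquad p=p_{atm}+O(|y|^{-2}).$$

**Remark 1.1.** Theorem 1.1 includes nozzles of infinite height, the setting of the negative result in [2]. Our jets carry two free constants, $\lambda$ and $U$, which match the two continuous fit conditions. A formulation that forces $U=0$, for instance by requiring a vertical asymptote, has one constant too few. Proposition 4.1 shows that it has no solution for an inclined pipe at large flux. I know the counterexample of [2] only from the account in [6], and have not compared the two classes of solutions in detail. No result of [2] or [6] is used below.

**Remark 1.2.** The existence proof uses the Levi-Civita variables and a fixed point argument in the tradition of [11, 4, 9]. Its main tool is the inequality $v<0$, which is preserved by a suitable truncation and gives estimates that survive stagnation. The uniqueness proof uses sliding, as in [14, 5]. Following the sets where the difference of two solutions has a fixed sign is the idea used in [7] for weightless jets.

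**Remark 1.3.** Horizontal pipes, nozzles pointing upward, and free boundaries that are not graphs over $y$ are not treated. The borderline angle $2\pi/3$ in Theorem 1.2(4) is left open.

Section 2 reformulates the problem in a strip. Section 3 proves existence and Section 4 the asymptotic behavior. Section 5 treats the endpoints, uniqueness and non-uniqueness. Classical tools are collected in the appendix.

## 2. Mathematical formulation of the falling jet problem

### 2.1. A free boundary problem in a strip

Dividing $\psi$ by $Q$ replaces $(Q,g,\lambda)$ by $(1,g/Q^2,\lambda/Q^2)$. **From now on $Q=1$, and $g$ is the parameter.** Small flux corresponds to large $g$. We write $a\asymp b$ if $cb\le a\le Cb$ with positive constants $c,C$.

For $0\le\varepsilon\le1$ define
$$q(y)=q_{\lambda,\varepsilon}(y)=\Big(\varepsilon^2+\tfrac12\big(t+\sqrt{t^2+\varepsilon^2}\big)\Big)^{1/2},\qquad t=2\lambda-2gy. \tag{2.1}$$
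Then $q\ge\varepsilon$. Where $q>0$, it is smooth, strictly decreasing in $y$ and strictly increasing in $\lambda$. An *$\varepsilon$-jet* is defined as in Definition 1.1, with Property 4 replaced by $|\nabla\psi|=q(y)>0$. The $0$-jets are the falling jets.

Let $w=\phi+i\psi$ and $S=\{0<\psi<1\}$. We call $\{\psi=0\}$ side 1 and $\{\psi=1\}$ side 2. Let $\mathcal D$ be the class of nonconstant holomorphic maps $z=x+iy$, on $S$ or on a rectangle, with $\operatorname{Re}(iz')\ge0$. Write
$$\omega=\log(iz')=-\tau+i\vartheta,\qquad |\vartheta|\le\pi/2,\qquad \ell(\phi)=|z'(\phi+i/2)|.$$
Thus $e^\tau$ is the speed, $\vartheta$ is the angle from the downward vertical, and
$$y_\phi=-e^{-\tau}\cos\vartheta,\qquad y_\psi=e^{-\tau}\sin\vartheta,\qquad \vartheta_\psi=-\tau_\phi,\qquad \vartheta_\phi=\tau_\psi.$$

Either $z'$ is a real constant or $\operatorname{Re}(iz')>0$ everywhere. In the second case, if $z$ is continuous up to the sides and $w\ne w'$ do not lie on the same side, then
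$$\operatorname{Re}\frac{i(z(w')-z(w))}{w'-w}=\int_0^1\operatorname{Re}\big(iz'(w+t(w'-w))\big)\,dt>0. \tag{2.2}$$
This is the Noshiro–Warschawski argument. It shows that $z(w)\ne z(w')$, and that of two image points at the same height, the one with larger $\psi$ lies to the right.

**Definition 2.1.** A *solution* is a map $z\in\mathcal D\cap C(\overline S)$ with a point $w_j$ on each side $j$, of real part $\phi_j$, such that:

* $z(w_j)=A_j$, and $z$ maps the *wall part* $\{\phi\le\phi_j\}$ of side $j$ onto $N_j$;
* $z$ is $C^1$ up to the *free part* $\{\phi>\phi_j\}$ of side $j$, and $e^\tau=q(y)$ there.

On a free part $y$ is nonincreasing, so $\tau$ is nondecreasing.

### 2.2. Distortion estimates

**Lemma 2.1.** *Let $z\in\mathcal D$ on $(\phi_0-4,\phi_0+4)\times(0,1)$. Put $z_0=z(\phi_0+i/2)$ and $\ell=\ell(\phi_0)$. Let $I$ be a unit segment of either side in $\{|\phi-\phi_0|\le3\}$. With absolute constants, the following hold for $|\phi-\phi_0|\le 3$.*

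(a) *$|z'|\asymp\ell$ for $\frac14\le\psi\le\frac34$.*

(b) *$|y-\operatorname{Im}z_0|\le C\ell$, $\ \int_I|z-z_0|^2\le C\ell^2$, and $\operatorname{diam}z(I)\ge c\ell$.*

(c) *$\int_{\phi_0-3}^{\phi_0+3}|\tau+\log\ell|^2d\phi\le C$ for each $\psi\in[0,1]$.*

(d) *If $\tau$ is nondecreasing on one side for $\phi>\phi_0$, then $e^\tau\asymp1/\ell$ on that side at $\phi_0+1$.*

(e) *If $z_n\in\mathcal D$ and $z_n\to z$ locally uniformly, then $z_n\to z$ in $L^2(I)$ and $\tau_n\to\tau$ weakly in $L^2(I)$.*

*Proof.* Since $\vartheta$ is bounded, (a) follows from the interior gradient estimate and (c) from the $L^2$ bound for conjugate functions. Part (d) follows from (c) on the two unit intervals adjacent to $\phi_0+1$.

The nonnegative harmonic function $-y_\phi=\operatorname{Re}(iz')$ has boundary measure $\mu=-dy$ on side 1. Its mass on $|\phi-\phi_0|\le7/2$ is at most $C\ell$. Restrict $\mu$ to that interval, subtract its half-plane Poisson integral, and reflect. This gives
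$$z(w)=\frac1\pi\int\log(w-t)\,d\mu(t)+R(w),\qquad |R'|\le C\ell, \tag{2.3}$$
for $|\phi-\phi_0|\le3$ and $0\le\psi\le3/4$, with $R$ holomorphic across the side. Side 2 is symmetric. The first two bounds in (b) follow.

In (e), the measures $\mu_n$ converge weakly, and $t\mapsto\log(\cdot-t)$ is continuous into $L^2(I)$. This gives the first assertion, and (c) gives the second. If the last bound in (b) failed, then (e) would produce a normalized limit with $\ell=1$ that is constant on a boundary segment, which is impossible. ∎

The lemma can be rescaled to smaller rectangles. By (d), on the free part of side $j$,
$$e^{\tau(\phi)}\le \frac{C}{\ell(\phi)},\qquad e^{\tau(\phi+1)}\ge\frac c{\ell(\phi)}\qquad(\phi\ge\phi_j), \tag{2.4}$$
where $\tau(\phi_j)$ means the limit from the right.

### 2.3. Equivalence of the two formulations

**Proposition 2.2.** *The $\varepsilon$-jets correspond to the solutions, up to translation of $\phi$. Their free boundaries are smooth, and $v<0$ in $\Omega\cup\Gamma_1\cup\Gamma_2$.*

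*Proof.* **Step 1.** Consider an $\varepsilon$-jet and $t>0$. On the set where $\psi(x,y)>\psi(x+t,y)$, both functions are harmonic. By Lemma 6.1 this set is empty. Hence $\psi_x>0$ in $\Omega$.

The boundary of $\Omega$ consists of two disjoint arcs, each tending to infinity at both ends. So there is a conformal map $z:S\to\Omega$ that extends to a homeomorphism of the closures and takes side $j$ to $N_j\cup\Gamma_j$. Lemma 6.1 gives $\operatorname{Im}z^{-1}=\psi$. Since $\operatorname{Re}(iz')=\psi_x/|\nabla\psi|^2>0$, the map $z$ is a solution.

**Step 2.** Conversely, let $z$ be a solution. Since $y$ is not constant on the wall parts, $\operatorname{Re}(iz')>0$. On the free parts $\tau=\log q(y)$, so repeated use of Privalov's theorem shows that $\omega$ is smooth up to them. There
$$\vartheta_\psi=-\tau_\phi=q'(y)\,q(y)^{-2}\cos\vartheta. \tag{2.5}$$
By Hopf's lemma, $|\vartheta|<\pi/2$ on the free parts.

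**Step 3.** We claim that $y\to-\infty$ uniformly as $\phi\to+\infty$. By (2.4), $\ell$ is bounded for large $\phi$. If the claim fails, Lemma 2.1(b) and the monotonicity of $y$ show that $y$ is bounded for $\phi\ge0$. Then $\ell\asymp1$ there.

A subsequence of $z(w+n)-x(n+i/2)$ converges to a map whose imaginary part does not depend on $\phi$. Its derivative is therefore a real constant $\kappa\neq0$. By Lemma 2.1(e), the limiting heights of the two sides differ by $\kappa$, while $q=1/|\kappa|$ at both heights. This contradicts the strict monotonicity of $q$.

**Step 4.** By Steps 2 and 3, the free parts are mapped onto graphs as in Property 1. Property 2 follows from (2.2). Also by (2.2), the connected set $z(S)$ misses $\partial\Omega$, and its points below $y_*$ lie in $\Omega$. So $z(S)\subset\Omega$.

Let $W:\Omega\to S$ be the conformal map respecting the sides. Lemma 6.1 gives $\operatorname{Im}W(z(w))=\psi$. Hence $z$ is the inverse of $W$ up to translation, and we have an $\varepsilon$-jet. ∎

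### 2.4. Convergence of solutions

We write $\mathcal N_n\to\mathcal N$ if $y_j^n\to y_j$ and $f_j^n\to f_j$ locally uniformly as maps into $[-\infty,\infty]$. Here each function is extended by a constant below its endpoint.

**Lemma 2.3.** *Let $\mathcal N_n\to\mathcal N$ and $L_n\to\infty$. Let $z_n\in\mathcal D$ be defined for $|\phi|<L_n$, be continuous up to the sides, and converge locally uniformly in $S$ to a nonconstant map $z$. On side $j$ suppose that:*

* *$w_j^n\to w_j$ and $z_n(w_j^n)=A_j^n$;*
* *the wall part is mapped into $N_j^n$;*
* *$z_n$ is $C^1$ up to the free part, and $\tau_n$ is nondecreasing there.*

(i) *Then $z$ is continuous up to side $j$, maps the wall part into $N_j$, and $z(w_j)=A_j$. On the free part $\tau$ is nondecreasing and locally bounded. The convergence is uniform near each point of the side other than $w_j$.*

(ii) *Suppose this holds on both sides, and $e^{\tau_n}=q_n(y_n)$ on the free parts. If the parameters of $q_n$ converge, $(\lambda_n,\varepsilon_n,g_n)\to(\lambda,\varepsilon,g)$ with $g>0$, then $z$ is a solution.*

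*Proof.* (i) Take $j=1$ and $w_1=0$. By Lemma 2.1(c) and monotonicity, $\tau_n$ is uniformly bounded on compact subsets of $(0,\infty)$. So $z_n$ is uniformly Lipschitz there, and $\tau$ has the stated properties.

By Lemma 2.1(e), $x=f_1(y)$ almost everywhere on $(-\infty,0)$. Since $x$ is finite almost everywhere and $y$ is monotone, $y$ stays in a compact subset of $[y_1,H_1)$ on bounded parts of $(-\infty,0)$. Thus $x$ is essentially bounded on those parts.

An atom of $\mu$ at $t_0\le0$ would, by (2.3), force $x\to-\infty$ as $\phi\uparrow t_0$. So $\mu$ has no atoms. Hence $y$ is continuous on the whole side, $y(0)=y_1$, and the monotone functions $y_n$ converge to $y$ locally uniformly. It follows that $x_n\to x=f_1(y)$ locally uniformly on $(-\infty,0)$.

It remains to show that $x(r)\to x_1$ as $r\downarrow0$. The function $J(s)=\int_1^2\log\big|\frac{t-s}{t+s}\big|\,dt$ is bounded and vanishes at infinity. Since $\mu(\{0\})=0$, formula (2.3) and dominated convergence give
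$$\frac1r\int_r^{2r}\big(x(t)-x(-t)\big)dt=\frac1\pi\int J(s/r)\,d\mu(s)+O(r)\to0,\qquad r|z'(ir/2)|\to0 .$$
By Lemma 2.1(d), rescaled, the oscillation of $x$ on $[r,2r]$ is at most $re^{-\tau(r)}\le Cr|z'(ir/2)|$. Therefore $x(r)\to x_1$.

The boundary values of $z$ are thus continuous, and they are attained in $L^2$ by (2.3). The remaining assertions follow from the Poisson formula.

(ii) Passing to the limit gives $\tau=\log q(y)$ on the free parts. This function is locally Lipschitz, so $z$ is $C^1$ up to them.

Suppose the wall part of side $j$ is not mapped onto $N_j$. Then $z$ tends along it to a point $P\in N_j$ as $\phi\to-\infty$. By Lemma 2.1(b), $\ell\to0$, and points of the other wall also tend to $P$. This is impossible, since the walls are closed and disjoint. ∎

## 3. The existence of the falling jet

### 3.1. The regularized problem

Call a nozzle *smooth* if $f_1,f_2$ are finite, $C^\infty$, and constant for large $y$. Let $\beta_j(s)$ be the value of $-\arctan f_j'$ at arclength $s$ from $A_j$. Then $\beta_j$ is Lipschitz and $|\beta_j|\le b<\pi/2$. Put
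$$D=|y_1-y_2|,\qquad d_0=\inf_{\xi\ge0}\operatorname{dist}(N_1,N_2+\xi)>0.$$

**Proposition 3.1.** *For a smooth nozzle and all sufficiently small $\varepsilon>0$ there is an $\varepsilon$-jet. The admissible range of $\varepsilon$, and for each $\varepsilon$ the bounds on $\lambda$ and $\phi_2-\phi_1$, depend only on $g$, $b$ and bounds for $|A_j|$ and $1/d_0$.*

*Proof.* We choose $\varepsilon,\lambda_+,M,\lambda_-$ in this order in Step 3, independently of $L\ge M+10$.

**Step 1. A truncated problem.** Let $S_L=S\cap\{\phi<L\}$. For $|a|\le M$ put $w_1=-a$ and $w_2=a+i$. Let $W$ be the union of the two wall parts. Let $F$ be the rest of $\partial S_L$, an arc of three segments from $w_1$ to $w_2$. We identify $F$ with $[0,3]$, affinely on each segment.

Fix $p>1$ with $pb<\pi/2$. Fix a Lipschitz function $\chi$ with $0\le\chi\le1$, equal to $0$ for $\phi\le-L$ and to $1$ for $\phi\ge1-L$. Let $\mathcal K$ be the set of $(s_1,s_2,Y,\lambda,a)$ such that:

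* $s_j:[0,2L]\to[0,\infty)$ vanishes at $0$ and has $C^{1-1/p}$ seminorm at most $C_1$;
* $Y:[0,3]\to\mathbb R$ has Lipschitz constant at most $2L/\varepsilon$, and $Y(0)=y_1$;
* $\lambda\in[\lambda_-,\lambda_+]$ and $a\in[-M,M]$.

This set is convex, and compact in the uniform topology. Given an element of $\mathcal K$, Lemma 6.2 provides $\omega$ with
$$\vartheta(w_j-t)=\chi(\phi_j-t)\beta_j(s_j(t))\ \text{ on }W,\qquad \tau=\log q_{\lambda,\varepsilon}(Y)\ \text{ on }F.$$
The first expression is understood to be $0$ for $t>2L$. Put $z=A_1-i\int_{w_1}^we^\omega dw$. Let $\hat\vartheta$ be the point of $[-\pi/2,\pi/2]$ nearest to $\vartheta$. Define
$$\tilde s_j(t)=\int_0^te^{-\tau(w_j-t')}dt',\qquad \tilde Y=y_1+\int_{w_1}e^{-\tau}\big(-\cos\hat\vartheta\,d\phi+\sin\hat\vartheta\,d\psi\big),$$
where the second integral is taken along $F$. Let $\tilde a$ be the point of $[-M,M]$ nearest to $a+y(w_2)-y_2$. Let $\tilde\lambda$ be the point of $[\lambda_-,\lambda_+]$ nearest to $\lambda+x(w_2)-x_2$.

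On $F$ we have $e^{-\tau}\le1/\varepsilon$. By Lemma 6.2, the $L^p$ norms of $\tilde s_j'$ are bounded independently of $C_1$. So for large $C_1$ we have defined a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point.

**Step 2. At a fixed point, $|\vartheta|<\pi/2$.** The boundary values of $\tau$ on $F$ are Lipschitz. So $\vartheta$ is in $H^1$ near the open arc $F$ and satisfies, weakly,
$$\vartheta_\psi=q'(Y)q(Y)^{-2}\cos\hat\vartheta\ \text{ on the horizontal segments},\qquad \vartheta_\phi=q'(Y)q(Y)^{-2}\sin\hat\vartheta\ \text{ on }\{\phi=L\}.$$
The function $\eta=(\vartheta-\pi/2)^+$ vanishes near $W$ and near $\phi=-\infty$. Where $\eta>0$ on $F$, the outer normal derivative of $\vartheta$ is nonpositive, because $q'<0$. Green's formula gives $\int|\nabla\eta|^2\le0$, so $\eta=0$. The lower bound is symmetric.

Hence $z\in\mathcal D$, $Y=y$ on $F$, and $e^\tau=q(y)$ on the free parts. For $\phi\ge1-L$, the wall parts are mapped into $N_1$ and $N_2+z(w_2)-A_2$.

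The side with the larger $\phi_j$ has $|\vartheta|\le b$ for $\phi\le|a|$. By harmonic measure,
$$\cos\vartheta\ge c_b>0\qquad\text{for }|\phi|\le|a|,\ \tfrac14\le\psi\le\tfrac34, \tag{3.1}$$
where $c_b$ depends only on $b$. The other side is free for $\phi>-|a|$, so (2.4) applies there.

**Step 3. At a fixed point, $z(w_2)=A_2$.** Choose $\varepsilon$ so small that Case 3 below applies, and $\lambda_+>gy_*$ so large that Case 2 applies. Neither choice depends on $M$.

*Case 1: $y(w_2)\ne y_2$.* Then either $a=M$ and $y(w_2)>y_2$, or $a=-M$ and $y(w_2)<y_2$. In both cases the endpoint with $\phi=M$ lies at most $D$ below the endpoint with $\phi=-M$, and its height is at least $y_1-D$.

By (2.4), $\ell\le C/\varepsilon$ on $[-M,M]$. Lemma 2.1(b) then gives
$$\int_{-M}^M\ell(\phi)\cos\vartheta(\phi+i/2)\,d\phi\le D+C/\varepsilon,$$
and $y\ge y_1-D-C/\varepsilon$ for $\phi\le M+1$. So the speed on the free parts with $\phi\le M+1$ is at most $\bar q=q_{\lambda_+,\varepsilon}(y_1-D-C/\varepsilon)$. By (2.4), $\ell\ge c/\bar q$ on $[-M,M]$. Together with (3.1) this bounds $M$. We fix $M$ larger than that bound, so that Case 1 cannot occur.

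From now on $y(w_2)=y_2$. Put
$$\lambda_-=g\big(\min\{y_1,y_2\}-(2M+1)/\varepsilon\big)-1.$$

*Case 2: $x(w_2)>x_2$.* Then $\lambda=\lambda_+$. By (2.4), $\ell(-|a|)\le C/q_{\lambda_+,\varepsilon}(y_*)$. On both sides the segment $[-|a|-1,-|a|]$ belongs to the wall part. So Lemma 2.1(b) gives
$$d_0\le C\ell(-|a|)\le C(2\lambda_+-2gy_*)^{-1/2}.$$
This is false for large $\lambda_+$.

*Case 3: $x(w_2)<x_2$.* Then $\lambda=\lambda_-$. Since $|z'|\le1/\varepsilon$ on the free parts, the choice of $\lambda_-$ gives $q\le2\varepsilon$ on them for $\phi\le M+1$. So $\ell\ge c/\varepsilon$ on $[-|a|,|a|]$. Apply (2.2) to $w_1,w_2$, and use (3.1) on the middle half of the segment joining them:
$$\frac{x(w_2)-x_1-2a(y_2-y_1)}{1+4a^2}\ge\frac{c\,c_b}{\varepsilon}.$$
Hence $x(w_2)-x_1\ge(1+4a^2)(c\,c_b/\varepsilon-D/2)$. For small $\varepsilon$ this exceeds $x_2-x_1$, a contradiction.

**Step 4. The limit $L\to\infty$.** The parameters $a$ and $\lambda$ stay bounded. On the free parts with $\phi\le M+2$, the speed lies between two positive constants. By (2.4) and Lemma 2.1(b), $\ell(M+1)\asymp1$ and $z(M+1+i/2)$ is bounded. So a subsequence converges to a nonconstant map, which is a solution by Lemma 2.3. ∎

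### 3.2. Uniform estimates

**Lemma 3.2.** *Let $\mathcal N_n\to\mathcal N$, and let $z_n$ be solutions for $\mathcal N_n$ with parameters $(\lambda_n,\varepsilon_n,g_n)$. After translations of $\phi$, the following hold.*

(i) *$z_n(i/2)$ and $\min_j\phi_j^n$ are bounded, and $\ell_n(0)\asymp1$.*

(ii) *If $g_n$ is bounded and $\varepsilon_n\to0$, then $\lambda_n,\phi_1^n,\phi_2^n$ are bounded. If moreover $g_n\to0$, then $\liminf(\lambda_n-g_ny_*^n)>0$.*

*Proof.* (i) Fix $y_*<h_-<h<h_+<\min_jH_j$. For large $n$, the part of $\Omega_n$ between heights $h_-$ and $h_+$ is bounded by the walls and lies in a fixed bounded set. Translate $\phi$ so that $y_n(i/2)=h$. Then $z_n(i/2)$ is bounded, and Koebe's theorem gives $\ell_n(0)\le C$. If $\ell_n(0)\to0$, Lemma 2.1(b) would give points of the two walls, near height $h$, whose distance tends to zero. So $\ell_n(0)\asymp1$.

Suppose $\phi_j^n<\phi<0$. On the vertical segment at $\phi$ from side $j$ to the midline, $y_n$ passes from below $h_-$ to above $h$. By the Cauchy–Schwarz inequality,
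$$2(h-h_-)^2|\phi_j^n|\le\iint_{\{h_-<y_n<h\}}|z_n'|^2\le\operatorname{area}\big(\Omega_n\cap\{h_-<y<h\}\big)\le C.$$
So $\phi_j^n\ge-C$. The same argument between $h$ and $h_+$ gives $C_0$ such that $y_n\le h_+$ on both sides for $\phi\ge C_0$.

Now suppose $R_n\le\phi_j^n$ and $R_n\to\infty$. The total drop of $y_n$ on side $j$ between $C_0$ and $R_n$ is bounded. So there are unit segments, centered at points $\phi^n\in[C_0+3,R_n-3]$, on which the drop tends to zero. The functions $f_j^n$ are equicontinuous below $h_+$. By Lemma 2.1(b),
$$\ell_n(\phi^n)\to0. \tag{3.2}$$
If $\min_j\phi_j^n\to\infty$, take this minimum as $R_n$. Then Lemma 2.1(b) makes the distance between the walls below $h_+$ tend to zero, a contradiction.

(ii) By (i), Lemma 2.1(a) and (2.4), the speed at the endpoint with the smaller $\phi_j^n$ is bounded. So $\lambda_n\le C$.

If the larger $\phi_j^n$ tends to infinity, use (3.2) with $R_n$ equal to it. The opposite side is free near $\phi^n$. Its height there is bounded, by Lemma 2.1(b), so its speed is bounded. This contradicts (2.4). Hence both $\phi_j^n$ are bounded.

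Finally, at $w_1^n+1$ the height is bounded and the speed is at least $c$. This gives both lower bounds on $\lambda_n$. ∎

Lemmas 3.2 and 2.3 give the following.

**Proposition 3.3.** *Let $\mathcal N_n\to\mathcal N$, $g_n\to g>0$ and $\varepsilon_n\to0$, where $\varepsilon_n=0$ is allowed. Any sequence of corresponding $\varepsilon_n$-jets has a subsequence converging to a falling jet for $\mathcal N$. Along it, $\lambda_n$ and $\phi_2^n-\phi_1^n$ converge to the corresponding quantities of the limit.*

*Proof of Theorem 1.1.* Truncate $f_j$ at $\pm n$, make it constant for $y\ge n$, and add $(-1)^j/n$. Smooth the result with error less than $1/(2n)$, keeping it constant for large $y$. This gives smooth nozzles $\mathcal N_n\to\mathcal N$ with the same endpoint heights. Proposition 3.1 gives $\varepsilon_n$-jets with $\varepsilon_n\to0$. Apply Propositions 3.3 and 2.2. ∎

## 4. The asymptotic behavior in the far field

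*Proof of Theorem 1.4.* We prove the assertions for every $\varepsilon$-jet, with $p-p_{atm}$ replaced by $P=\frac12(q(y)^2-|\nabla\psi|^2)$. As $y\to-\infty$,
$$q^2=2g|y|+O(1),\qquad (q^2/2)'=-g+O(q^{-4}),\qquad(\log q)''=O(q^{-4}).$$

**Step 1. The pressure.** Let $m(\phi)$ be the value of $q^3$ on side 1. Then $m\to\infty$, and $0<m'=-3qq'\cos\vartheta\le C$.

By (2.4), $\tau+\log\ell$ is bounded on both sides for large $\phi$. By Lemma 2.1(c) and the Poisson formula, it is bounded across the strip. Together with Lemma 2.1(b), this gives $|z'|\asymp1/q(y)\asymp m^{-1/3}$ for large $\phi$.

The function $V=\log(q(y)|z'|)$ is therefore bounded for large $\phi$. It vanishes on both sides, and
$$\Delta_wV=(\log q)''(y)\,|z'|^2=O(m^{-2}).$$
For large $\phi,\phi'$ we have $m(\phi)\le m(\phi')(1+C|\phi-\phi'|)$, and the Green function of $S$ decays exponentially. After multiplying $V$ by a cutoff, we obtain $V=O(m^{-2})$. Elliptic estimates give $\nabla_wV=O(m^{-2})$.

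Since $P=\frac12q^2(1-e^{-2V})$, we have $P=O(q^{-4})$ and $\nabla_zP=O(q^{-3})$. The acceleration of a fluid particle is therefore
$$\nabla_z\big(\tfrac12q^2-P\big)=(0,-g)+O(q^{-3}). \tag{4.1}$$

**Step 2. The trajectories.** Follow a particle, in time $t$, from a fixed cross-section $\{\phi=\phi_0\}$ with $\phi_0$ large. By (4.1), $-2g\le\dot v\le-g/2$. So $|y|\asymp t^2$ and $q\asymp t$ for large $t$. Hence $\dot u=O(t^{-3})$ and $u=U+O(|y|^{-1})$.

By (4.1), the velocity gradient is $O(1/q)$, and the cross-sections have length $O(1/q)$. So $U$ is the same for all particles. Next,
$$v^2=q^2-2P-u^2=2g|y|+O(1),$$
which gives the formula for $v$. The width follows from $\int_{k_1}^{k_2}|v|\,dx=1$. Finally,
$$k_j'=u/v=-U(2g|y|)^{-1/2}+O(|y|^{-3/2}).$$
Integration gives the formula for $k_j$. The constant $x_0$ is the same for both $j$, because the width tends to zero. ∎

**Proposition 4.1.** *Suppose the walls are parallel half-lines directed downward along $(\sin\beta,-\cos\beta)$, where $0<\beta<\pi/2$. Then $U>0$ for every falling jet of sufficiently large flux.*

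*Proof.* The flux of horizontal momentum through a cross-section $\{\phi=\phi_0\}$ beyond both endpoints is independent of $\phi_0$, and tends to $U$ as $\phi_0\to\infty$. Hence
$$U=\int_0^1\big(e^\tau+Pe^{-\tau}\big)\sin\vartheta\,d\psi=\int_0^1\frac{e^{2\tau}+q^2}{2e^\tau}\sin\vartheta\,d\psi .$$

Let $g_n\to0$. By Lemma 3.2, the $\phi_j^n$ are bounded and the speeds on the free parts are bounded below. By (2.5), the Neumann data of $\vartheta_n$ tend to zero uniformly. Any limit of $\vartheta_n$ is bounded and harmonic, equals $\beta$ on the wall parts, and has zero normal derivative on the free parts. By reflection and Lemma 6.1 it equals $\beta$. The convergence is uniform on a fixed cross-section beyond the endpoints, so $U>0$ for large $n$. ∎

## 5. The endpoints of the nozzle and the uniqueness of the jet

### 5.1. The behavior at the endpoints

**Lemma 5.1.** *For every $\varepsilon$-jet, $|\nabla\psi|\to q(y_j)$ as $z\to A_j$ in $\Omega$. If $q(y_j)>0$, then $\nabla\psi$ is continuous at $A_j$ and the smooth fit condition holds. If $q(y_j)=0$, then $|\nabla\psi|\le C|z-A_j|^{1/2}$ near $A_j$, and $\Omega$ contains no sector with vertex $A_j$ and opening greater than $2\pi/3$.*

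*Proof.* Take $j=1$, $w_1=0$ and $A_1=0$. Consider
$$\Xi=\omega\qquad\text{or}\qquad \Xi=\omega+\tfrac12\log z.$$
In both cases $\operatorname{Im}\Xi$ is bounded near $0$. On a short wall interval $(-r,0)$ it equals $B(y)$ for a $C^1$ function $B$, because $f_1$ is $C^2$ there. Put
$$\Xi_1(w)=\frac1\pi\int_{-r}^0\log(w-t)\,B'(y(t))\,d\mu(t).$$
Then $\operatorname{Im}\Xi_1=B(y)-B(0)$ on $(-r,0)$.

By (2.3), the logarithmic potential of $\mu$ is continuous near $0$. If $0\le\rho\le C$, the potentials of $\rho\mu$ and $(C-\rho)\mu$ are upper semicontinuous and have a continuous sum, so both are continuous. Thus $\operatorname{Re}\Xi_1$ is continuous at $0$.

Reflect $\Xi-\Xi_1-iB(0)$ across $(-r,0)$, and open the resulting slit by $\sqrt w$. We obtain a holomorphic function with bounded imaginary part in a half-disc. Its real part is therefore the Poisson integral of its boundary values. Consequently, the upper and lower limits of $\operatorname{Re}\Xi$ at $0$ equal those along the free part.

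The first choice of $\Xi$ gives $|\nabla\psi|\to q(y_1)$.

If $q(y_1)=0$, then $q(y)^2\le2g|z|$ on $\Gamma_1$. The second choice gives $|\nabla\psi|\le C|z|^{1/2}$. So $\psi\le C|z|^{3/2}$ on segments from $0$ in $\Omega$. A positive harmonic function in a sector of opening $\alpha$ is at least $c|z|^{\pi/\alpha}$ on the bisector near the vertex. Hence $\alpha\le2\pi/3$.

If $q(y_1)>0$, then $\omega$ is bounded near $0$, and $z$ is Lipschitz there. So $\vartheta$ is Lipschitz on the wall part near $0$, and $\tau$ is Lipschitz on the free part near $0$. Subtract from $\omega$ a function given by Lemma 6.2 with the same data near $0$. By reflection, the remainder is a holomorphic function of $\sqrt w$. Thus $\omega$ is continuous at $0$, which proves the remaining assertions. ∎

In particular, the smooth fit condition holds at $A_j$ exactly when $A_j$ is not a stagnation point.

### 5.2. Comparison of two jets

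Let $\psi$ and $\tilde\psi$ be two jets from the same nozzle, with speed laws $q$ and $\tilde q$ of the form (2.1). Write $\tilde\psi^m(x,y)=\tilde\psi(x+m,y)$, which is nondecreasing in $m$.

**Proposition 5.2.** *It is impossible that $q>\tilde q$ on $(-\infty,y_*]$.*

*Proof.* Suppose that $q>\tilde q$ there.

**Step 1. Every component $E$ of $\{\psi>\tilde\psi\}$ contains a point where $\psi=1$.** Assume that $\psi<1$ on $E$. If $k_1(y)<\tilde k_1(y)$, the horizontal segment $(k_1(y),\tilde k_1(y)]\times\{y\}$ lies in $\{\psi>\tilde\psi\}$. Let $\mathcal J$ be the set of heights for which this segment lies in $E$. It is a union of components of the open set $\{k_1<\tilde k_1\}$. Put
$$m=\sup_{\mathcal J}(\tilde k_1-k_1),$$
with $m=0$ if $\mathcal J$ is empty.

For $y\in\mathcal J$ we have $\tilde k_1-k_1<K_2-k_1$, and the right side tends to zero as $y\to-\infty$ by Section 4. So if $m>0$, the supremum is attained at some $y_0\in\mathcal J$.

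On $E\cap\{\psi>\tilde\psi^m\}$ we have $0<\psi<1$ and $\tilde\psi^m<1$. Also $\tilde\psi^m>0$ there, by the definition of $m$. So both functions are harmonic on this set. On $\partial E$ we have $\psi=\tilde\psi\le\tilde\psi^m$. Lemma 6.1 gives $\psi\le\tilde\psi^m$ on $E$, and in particular $m>0$.

All points of $\Omega$ near $(k_1(y_0),y_0)$ belong to $E$. That point lies on the left free boundaries of both $\psi$ and $\tilde\psi^m$. Comparing normal derivatives gives $q(y_0)\le\tilde q(y_0)$, a contradiction.

By reflection, every component of $\{\psi<\tilde\psi\}$ contains a point where $\psi=0$.

**Step 2. Two paths that must cross.** By Lemma 5.1, $|\nabla\psi|>|\nabla\tilde\psi|$ on each wall near its endpoint. So a short inner normal segment issuing from a point of $N_1$ lies in $\{\psi>\tilde\psi\}$. By Step 1, we can continue it within that set until $\psi$ first equals $1$. The resulting path runs in $\Omega$. It ends on $\Gamma_2$, because $\tilde\psi=1$ on $N_2$.

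Likewise there is a path in $\Omega\cap\{\psi<\tilde\psi\}$ from $N_2$ to $\Gamma_1$. The boundary arcs occur in the cyclic order $N_1,\Gamma_1,\Gamma_2,N_2$. So the two paths intersect, which is absurd. ∎

**Proposition 5.3.** *If $q=\tilde q$, then $\psi$ and $\tilde\psi$ are ordered. If moreover $q(y_j)>0$ for some $j$, then $\psi=\tilde\psi$.*

*Proof.* **Step 1.** Both widths tend to zero, so $(\tilde k_2-k_1)+(k_2-\tilde k_1)\to0$ as $y\to-\infty$. After interchanging the jets if necessary,
$$m_Y:=\big(\tilde k_2(Y)-k_1(Y)\big)^+\to0$$
along a sequence $Y\to-\infty$.

Fix such a $Y<\min_jy_j$. Let $m$ be the largest of $m_Y$ and the numbers $\tilde k_j(y)-k_j(y)$, where $j=1,2$ and $Y\le y\le y_j$. On the line $y=Y$ we have $\psi\le\tilde\psi^m$. Above it, both functions are harmonic wherever $\psi>\tilde\psi^m$. By Lemma 6.1, $\psi\le\tilde\psi^m$ for $y\ge Y$.

If $m>m_Y$, two free boundaries of $\psi$ and $\tilde\psi^m$ touch at a height in $(Y,y_j)$. The gradients agree at that point, so Hopf's lemma gives $\psi=\tilde\psi^m$ nearby. By analytic continuation of the conformal maps, $\Omega=\tilde\Omega-m$. This is impossible, since $\Omega$ and $\tilde\Omega$ have the same bounded section at height $y_*$.

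So $m=m_Y$. Letting $Y\to-\infty$ gives $\psi\le\tilde\psi$.

**Step 2.** Suppose $\psi\ne\tilde\psi$ and $q(y_1)>0$; the case $j=2$ follows by reflection. Near $A_1$, the function $\tilde\psi-\psi$ is harmonic in $\Omega$. It is positive there, since otherwise analytic continuation would give $\psi=\tilde\psi$.

Regard it as a function of the variable $w$ of the first jet. Being positive and harmonic in a half-disc about $w_1$, it is at least $c\operatorname{Im}w=c\psi$ in a smaller half-disc. So $|\nabla\tilde\psi|\ge(1+c)|\nabla\psi|$ on $N_1$ near $A_1$. Lemma 5.1 gives $q(y_1)\ge(1+c)q(y_1)$, a contradiction. ∎

For fixed $g$ and $\varepsilon>0$, Propositions 5.2 and 5.3 show that there is at most one $\varepsilon$-jet.

### 5.3. The critical flux

**Lemma 5.4.** *Let $\mathcal N_n\to\mathcal N$ with the wall $N_1$ fixed, and let $g_n\to\infty$. Consider falling jets with $\phi_1^n\le\phi_2^n+1$. Then the speed at $A_1$ is bounded. If $\alpha_1<2\pi/3$, then $A_1$ is a stagnation point for all large $n$. The same holds with the indices interchanged.*

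*Proof.* **Step 1. The limit.** Take $A_1=0$. By Lemma 3.2(i), we may translate so that $w_1^n=0$, and assume that $z_n$ converges to a nonconstant map $z$. By (2.4), the speed is bounded on bounded portions of the free part of side 1. This proves the first assertion. It also shows that $y_n=O(1/g_n)$ on those portions.

By Lemma 2.3(i), the limit has $y=0$ on $(0,\infty)$, and $\tau$ is nondecreasing and locally bounded there. By reflection, $z$ is analytic across $(0,\infty)$, and $\vartheta\equiv\pi/2$ or $\vartheta\equiv-\pi/2$ on it. Since $\vartheta_\psi=-\tau_\phi\le0$, Hopf's lemma excludes $-\pi/2$. So $y_\psi>0$ on $(0,\infty)$. Since $y$ decreases in $\phi$, it follows that $y\ge0$ near $w=0$.

Choose $\sigma>0$ with $\alpha_1+2\sigma<2\pi/3$. In polar coordinates define
$$\Sigma=\{-\sigma<\theta<\tfrac{2\pi}3-\sigma\},\qquad B=\kappa r^{3/2}\sin\tfrac32(\theta+\sigma).$$
The function $B$ is positive and harmonic in $\Sigma$, with $B_x>0$. By (2.2) and the preceding paragraph, for small $\rho$ the map $z$ takes the closed half-disc of radius $\rho$, minus its center, into $\Sigma$.

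Let $G_n$ be the image of the half-disc under $z_n$. Its boundary consists of a wall arc in $\overline\Sigma$, a free arc $\gamma_n$, and the image of the semicircle. The convergence is uniform on the semicircle. So for large $n$ its image lies in a fixed compact subset of $\Sigma$. Fix $\kappa$ so that $B\ge1$ on that subset.

**Step 2. Sliding.** Let $t\ge0$ be the least number such that $\gamma_n\subset\overline\Sigma-t$. By convexity, $G_n\subset\Sigma-t$. The maximum principle gives $\psi_n\le B(\cdot+t)$ in $G_n$.

Suppose $t>0$. Then $\gamma_n$ touches the lower ray of $\Sigma-t$ at a point with $y<0$ that is not an end of $\gamma_n$. At that point
$$2g_n|y|\le|\nabla\psi_n|^2\le|\nabla B(\cdot+t)|^2=\frac{9\kappa^2|y|}{4\sin\sigma}.$$
This is false for large $n$. So $t=0$ and $\psi_n\le\kappa r^{3/2}$ near $A_1$. By Lemma 5.1, $A_1$ is a stagnation point. ∎

*Proof of Theorem 1.2.* Proposition 5.2 shows that $\lambda$ is determined by $g$, and that $\Lambda(g)=\lambda-gy_*\ge0$ is nonincreasing in $g$. By Proposition 3.3, $\Lambda$ is continuous. Together with Proposition 5.3, this proves (1) and (2).

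By Lemma 3.2(ii), $\Lambda(g)>0$ for small $g$. Thus $\{\Lambda>0\}=(0,g_*)$ for some $g_*\in(0,\infty]$. In the original variables put $Q_*=\sqrt{g/g_*}$. Then (3) follows from Lemma 5.1.

At a highest endpoint $A_j$, the region $\Omega$ contains small sectors of every opening less than $\alpha_j$. If $\alpha_j>2\pi/3$, Lemma 5.1 excludes stagnation, so $Q_*=0$.

Finally, let $\alpha_j<2\pi/3$ at every highest endpoint, and let $g_n\to\infty$. Pass to a subsequence along which the same index $j$ minimizes $\phi_j^n$. By Lemma 5.4, the speed at $A_j$ is bounded. Its square is at least $2g_n(y_*-y_j)$, so $A_j$ is a highest endpoint. By Lemma 5.4 again, it is a stagnation point for large $n$. So $g_*<\infty$ and $Q_*>0$. ∎

### 5.4. A continuum of jets

*Proof of Theorem 1.3.* For small $\delta\ge0$, let $\mathcal N_\delta$ be obtained by removing the part of $N_1$ below height $y_*+\delta$. For small $\delta<0$, remove instead the part of $N_2$ below $y_*+|\delta|$.

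For $\delta\ne0$ the jet of $\mathcal N_\delta$ is unique, and its lower endpoint is not a stagnation point. Apply Lemma 5.4 at the lower endpoint, arguing by contradiction. This gives $g_0,\delta_0>0$ such that
$$\operatorname{sgn}(\delta)\,(\phi_2-\phi_1)>1\qquad\text{for }g\ge g_0,\ 0<|\delta|\le\delta_0. \tag{5.1}$$

Fix $g\ge g_0$. Take smooth nozzles $\mathcal N^n\to\mathcal N$ as in the proof of Theorem 1.1, and cut them in the same way. By Proposition 3.1 there are $\varepsilon_n\to0$ such that $\mathcal N^n_\delta$ has an $\varepsilon_n$-jet for every $|\delta|\le\delta_0$. This jet is unique. Let $d_n(\delta)$ be its value of $\phi_2-\phi_1$.

For fixed $n$, the bounds of Proposition 3.1 are uniform in $\delta$. The compactness argument in Step 4 of its proof, together with uniqueness, shows that $d_n$ is continuous. By Proposition 3.3 and (5.1), for large $n$,
$$d_n(-\delta_0)<-1,\qquad d_n(\delta_0)>1.$$

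Given $d\in[-1,1]$, choose $\delta_n$ with $d_n(\delta_n)=d$. By Proposition 3.3, a subsequence converges to a falling jet for some $\mathcal N_\delta$, with $\phi_2-\phi_1=d$. By (5.1), $\delta=0$.

Thus $\mathcal N$ has a falling jet for each $d\in[-1,1]$, and different values of $d$ give different jets. A symmetric jet has $d=0$. ∎

## 6. Appendix

We use the following classical results [12, 16].

* A conformal map of the disc onto a domain whose boundary is locally connected on the sphere extends continuously to the circle (Carathéodory). Its derivative extends continuously, without zeros, to arcs corresponding to $C^{1,\gamma}$ boundary arcs (Kellogg).
* A univalent map $z$ of a disc of radius $r$ about $w_0$ covers the disc of radius $r|z'(w_0)|/4$ about $z(w_0)$ (Koebe).
* Conjugation $h\mapsto\tilde h$ on the circle is bounded on $L^2$. It preserves $C^{k,\gamma}$ for $0<\gamma<1$, also locally (Privalov). If $|h|\le b$ and $pb<\pi/2$, then $\int e^{p|\tilde h|}\le C(pb)$ (Zygmund).

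The next lemma is a case of the extended maximum principle [13, §3.6].

**Lemma 6.1.** *Let $G$ be an open subset of the plane whose complement has an interior point. Let $h$ be bounded and harmonic in $G$. If $\limsup h\le0$ at all but finitely many finite boundary points, then $h\le0$.*

**Lemma 6.2.** *Let $S_L,W,F$ be as in Section 3.1. Let $\Theta$ on $W$ and $T$ on $F$ be Hölder continuous, with $\Theta=0$ for $\phi\le-L$. There is a holomorphic function $\omega=-\tau+i\vartheta$, continuous on $\overline{S_L}\cup\{-\infty\}$, with $\vartheta=\Theta$ on $W$ and $\tau=T$ on $F$. It depends continuously on $a$ and on the data, under uniform convergence with bounded Hölder norms.*

*If $|\Theta|\le b$ and $pb<\pi/2$, then the $L^p$ norm of $e^{-\tau}$ on $W\cap\{\phi\ge-3L\}$ is bounded in terms of $p,b,M,L$ and $\sup|T|$.*

*Proof.* Map $S_L$ onto the upper half-disc in the variable $\zeta$, taking $F$ to the diameter and $-\infty$ to $i$. Extend $\Theta$ evenly to the circle. The Schwarz formula gives $\omega_1$ with $\operatorname{Im}\omega_1=\Theta$ on $W$ and $\operatorname{Re}\omega_1=0$ on $F$.

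A second map, taking $W$ to the diameter and $-\infty$ to $0$, gives in the same way $\omega_2$ with $\operatorname{Re}\omega_2=-T$ on $F$ and $\operatorname{Im}\omega_2=0$ on $W$. It satisfies $|\operatorname{Re}\omega_2|\le\sup|T|$. Put $\omega=\omega_1+\omega_2$.

Both maps depend continuously on $a$, and the transplanted data are Hölder continuous. Privalov's theorem gives the continuity assertions. For the first map, $|dw/d\zeta|$ is bounded on bounded parts of $W$. So the $L^p$ estimate follows from Zygmund's theorem applied to $\omega_1$. ∎
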